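\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\defof}[1]{\textbf{#1}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\ec{ec}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\df{def}
\DeclareMathOperator\mspan{span}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{cex}[thm]{Counterexample}

\title{Count Matroids, Regular Matroids, and Expected Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Each point of the Grassmannian $G(k,n)$ singles out a \defof{matroid}, whose bases index its nonvanishing Pl\"ucker coordinates. Collecting the points that share a matroid $M$ and taking the closure gives the \defof{matroid variety} $X(M)$. By Mn\"ev's universality theorem \cite{mnev} these varieties can be arbitrarily complicated, and even their dimensions are hard to read off from $M$.

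Ford \cite{thesis,ford} proposed a combinatorial estimate, the \defof{expected codimension} $\ec(M)$, which counts the rank conditions of $M$ by inclusion and exclusion. He proved that it equals $\codim X(M)$ when $M$ is a positroid, by matching it with the dimension formula of Knutson, Lam and Speyer \cite{kls}. He also noted that it is wrong for the Pappus matroid. This leaves the question of what makes the estimate work, and for which other matroids.

There has been progress in two directions. Marcott \cite[Theorem 4.6]{marcott} showed that, for a transversal matroid, the row spaces of the matrices with the corresponding pattern of zeros form a locus of codimension $\ec(M)$. He identified its closure with $X(M)$ when $M$ is also a positroid. Liwski and Mohammadi \cite{lm} proved that $\codim X(M)\le\ec(M)$ for realizable elementary split matroids, with equality for the inductively connected ones.

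We prove two main results. The first concerns the \defof{count matroids} of hypergraphs, a class that includes all loopless transversal matroids, loopless graphic matroids and generic rigidity matroids in the plane. For every count matroid, $X(M)$ has a generically reduced irreducible component of codimension exactly $\ec(M)$. If the hypergraph satisfies a natural analogue of connectivity, then the whole set of points with matroid $M$ is smooth and irreducible, so $\codim X(M)=\ec(M)$ (Theorem \ref{thm:count}). We show that every loopless positroid comes from such a hypergraph (Proposition \ref{prop:positroid}). So Ford's theorem is a special case, and the proof needs no prior knowledge of the dimension of a positroid variety. Count matroids can also be detected from the rank function: it suffices that a recursion like Ford's never produce a negative number (Proposition \ref{prop:beta}).

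The second result computes the error in the estimate for every regular matroid, that is, for every binary matroid with $X(M)\ne\varnothing$. The difference $\codim X(M)-\ec(M)$ is the number of copies of the sporadic matroid $R_{10}$ among the 3-connected pieces of $M$. So a regular matroid has expected codimension if and only if it has no $R_{10}$ minor (Theorem \ref{thm:regular}). Along the way we show that, for arbitrary realizable matroids, the error is additive under 2-sums and unchanged by $\Delta$--$Y$ exchanges.

We do not characterize all matroids with expected codimension. Section \ref{sec:cex} shows that the most natural strengthenings of our results are false. The connectivity hypothesis cannot be dropped, contractions of count matroids need not have any component of the expected codimension, and $\ec(M)$ can be negative for realizable matroids of rank 4.

Unless we say otherwise, $M$ is a matroid of rank $k$ on $E=[n]=\{1,\ldots,n\}$, and varieties and realizations are over $\C$. We write $X^\circ(M)$ for the locally closed subscheme of $G(k,n)$ obtained by setting the Pl\"ucker coordinates of nonbases to zero and inverting the others. Its points are the realizations of $M$ up to linear isomorphism. The dimension and codimension of a reducible variety are those of its largest component. A subset of $E$ is regarded as a matroid by restriction. Standard facts about matroids can be found in \cite{oxley}.

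\section{Expected Codimension and the Defect}
\subsection{Expected Codimension}

For a function $f:\mathcal P(E)\to\Z$, put
\[\hat f(S)=\sum_{S'\subseteq S}(-1)^{\#S-\#S'}f(S'),\qquad\text{so that}\qquad f(S)=\sum_{S'\subseteq S}\hat f(S').\]

\begin{defn}
Let $c(S)=\#S-\rk S$ and $a=\hat c$. Following \cite{thesis}, the \defof{expected codimension} of $M$ is
\[\ec(M)=\sum_{S\subseteq E}a(S)(k-\rk S).\]
The \defof{defect} of a realizable matroid is $\df(M)=\codim X(M)-\ec(M)$, and $M$ \defof{has expected codimension} when its defect is zero.
\end{defn}

The following observation is Ford's.

\begin{lem}\label{lem:support}
If $a(S)\ne0$, then $S$ is connected and dependent.
\end{lem}
\begin{proof}
If $S$ is independent, $c$ vanishes on its subsets. If $S=S_1\oplus S_2$ with both parts nonempty, then $c(S')=c(S'\cap S_1)+c(S'\cap S_2)$ for $S'\subseteq S$, and each of the two terms has alternating sum zero.
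\end{proof}

For a loopless matroid we can therefore group the sets $S$ by their closures and get
\begin{equation}\label{eq:flats}
\ec(M)=\sum_F\bar a(F)(k-\rk F),\qquad\text{where}\qquad\sum_{F'\subseteq F}\bar a(F')=c(F).
\end{equation}
Here $F$ and $F'$ run over the connected dependent flats. We will use this to compute examples.

\subsection{A Bilinear Form}

For functions $f,g$ on $\mathcal P(E)$, define
\[\ip fg=\sum_S\hat f(S)g(S)=\sum_{S'\subseteq S}(-1)^{\#S-\#S'}f(S')g(S).\]
This is the Euler form of the Boolean lattice. It is not symmetric. We need three properties, all immediate from the definition.
\begin{enumerate}
\item[(F1)] $\ip1g=g(\varnothing)$ and $\ip f1=f(E)$.
\item[(F2)] If $\alpha$ is the indicator function of a nonempty family closed under taking supersets, then $\hat\alpha$ is supported on that family. Hence $\ip\alpha g=\ip\alpha{\alpha g}$, and in particular $\ip\alpha\alpha=\ip\alpha1=1$.
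\item[(F3)] If $E=A\sqcup B$, write $(f\otimes f')(S,U)=f(S)f'(U)$ for $S\subseteq A$ and $U\subseteq B$. Then $\ip{f\otimes f'}{g\otimes g'}=\ip fg\ip{f'}{g'}$.
\end{enumerate}

Put $q(M)=\ip\rk\rk$, and let $n'(M)$ be the number of elements that are not loops. We have $\ec(M)=\ip c{k-\rk}$, and the transform of $S\mapsto\#S$ is the indicator function of the singletons. So $\ec(M)=k(n-k)-n'(M)+q(M)$, which gives
\begin{equation}\label{eq:defq}
\df(M)=n'(M)-q(M)-\dim X(M).
\end{equation}

\begin{lem}\label{lem:split}
Let $E=A\sqcup B$, and let $r,r'$ be the rank functions of $A,B$. For $S\subseteq A$ and $U\subseteq B$, put
\[D(S,U)=\rk S+\rk U-\rk(S\cup U),\quad\delta(S)=D(S,B),\quad\delta'(U)=D(A,U).\]
Then $q(M)=\ip{r-\delta}r+\ip{r'-\delta'}{r'}+\ip DD$.
\end{lem}
\begin{proof}
By (F1) and (F3), any function $\Phi$ on $\mathcal P(E)$ satisfies $\ip{f\otimes1}\Phi=\ip f{\Phi(\cdot,\varnothing)}$ and $\ip\Phi{f\otimes1}=\ip{\Phi(\cdot,B)}f$, and likewise with the sides exchanged. Now $\rk=r\otimes1+1\otimes r'-D$, so
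\[\ip{r\otimes1}\rk=\ip rr,\qquad\ip{1\otimes r'}\rk=\ip{r'}{r'},\]
\[\ip D\rk=\ip\delta r+\ip{\delta'}{r'}-\ip DD.\]
Add the first two and subtract the third.
\end{proof}

For example, suppose $p$ is neither a loop nor a coloop, and let $\alpha$ be the indicator function of the subsets of $E-p$ that span $p$. Taking $B=\{p\}$ gives $D=\alpha\otimes r'$, $\delta=\alpha$, $\delta'=r'$ and $\ip DD=1$. Thus
\begin{equation}\label{eq:extend}
q(M)=\ip{r-\alpha}r+1=q(M\setminus p)+1-\ip\alpha r.
\end{equation}

\subsection{Operations on Matroids}

We first work out what happens to $q$ when two configurations are glued along a three-element circuit.

\begin{lem}\label{lem:glue}
Let $A$ and $B$ be collections of vectors, over any field, whose spans meet in a 2-dimensional space $\Pi$. Let $T=\{p_1,p_2,p_3\}$ consist of three pairwise independent vectors of $\Pi$. Suppose that $\Pi\cap\mspan U$ is spanned by a subset of $T$ for every $U\subseteq B$. Let $\alpha_i'$ be the indicator function of the subsets of $B$ that span $p_i$, and suppose that $\ip{\alpha_i'}{\alpha_j'}=0$ for $i\ne j$. Then
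\[q(A\sqcup B)=q(A\sqcup T)+q(T\sqcup B)-1.\]
\end{lem}
\begin{proof}
Define $\alpha_i$ on subsets of $A$ in the same way. Let $\omega'$ be the indicator function of the subsets of $B$ whose span contains $\Pi$, so $\omega'=\alpha_i'\alpha_j'$ for $i\ne j$. In Lemma \ref{lem:split} we have $\delta(S)=\dim(\Pi\cap\mspan S)$. Put $\gamma=\delta-\sum_i\alpha_i$. Checking the cases where $\Pi\cap\mspan U$ has dimension 0, 1 and 2 gives
\begin{equation}\label{eq:D}
D=\sum_i\alpha_i\otimes\alpha_i'+\gamma\otimes\omega'.
\end{equation}
By (F2), $\ip{\alpha_i'}{\omega'}=\ip{\alpha_i'}{\alpha_j'}=0$ for $j\ne i$, while $\ip{\alpha_i'}{\alpha_i'}=\ip{\omega'}{\alpha_i'}=\ip{\omega'}{\omega'}=1$. So $\ip DD=3+\ip\gamma\delta$, and
\[q(A\sqcup B)=\phi(A)+\psi(B),\]
where $\phi(A)=\ip{r-\delta}r+3+\ip\gamma\delta$ depends only on $A\sqcup T$, and $\psi(B)=\ip{r'-\delta'}{r'}$ depends only on $T\sqcup B$.

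We may use $T$ itself in place of $B$. Indeed, $\hat\alpha_1'$ is then $1$ on $\{p_1\}$ and $\{p_2,p_3\}$, $-1$ on $T$, and $0$ elsewhere, so $\ip{\alpha_1'}{\alpha_2'}=0$. In this case $r'=\delta'$, so $\psi(T)=0$ and $q(A\sqcup T)=\phi(A)$.

We may also use $T$ in place of $A$. Then $r=\delta$, and $-\gamma$ is the indicator function of the sets where $\delta=2$. So $\phi(T)=3-2=1$ by (F2), and $q(T\sqcup B)=1+\psi(B)$.
\end{proof}

Recall two standard constructions. Let $N$ and $N'$ be matroids on $A\sqcup\{p\}$ and $B\sqcup\{p\}$ in which $p$ is neither a loop nor a coloop. Their \defof{2-sum} is the matroid on $A\sqcup B$ with rank function $r\otimes1+1\otimes r'-\alpha\otimes\alpha'$, where $\alpha$ and $\alpha'$ indicate the sets that span $p$.

Next, let $N$ be a realizable matroid on $A\sqcup T$, where $T=\{p_1,p_2,p_3\}$ is a circuit and $A$ spans. Extend a realization by independent vectors $B=\{y_1,y_2,y_3\}$, none in $\mspan A$, with $p_i\in\mspan(B-y_i)$. Then $T\sqcup B$ realizes $M(K_4)$. The matroid of $A\sqcup B$ is the \defof{$\Delta$--$Y$ exchange} of $N$. By \eqref{eq:D} it does not depend on the choices.

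\begin{prop}\label{prop:ops}
On realizable matroids, the defect is invariant under duality and $\Delta$--$Y$ exchange, and additive under direct sums and 2-sums.
\end{prop}

Duality and direct sums were considered in \cite{thesis}. The correspondences between realizations in the proof are standard; for $\Delta$--$Y$ exchanges see \cite{osv}.

\begin{proof}
We have $X(M)\cong X(M^*)$. Dualizing and taking complements interchanges the functions $c$ and $k-\rk$ and reverses inclusions, so it preserves $\ec(M)=\ip c{k-\rk}$.

For a direct sum, $X^\circ$ is a product, and $D=0$ in Lemma \ref{lem:split}. So all three terms of \eqref{eq:defq} are additive.

Let $M$ be the 2-sum of $N$ and $N'$. Then $\ip DD=1$, so Lemma \ref{lem:split} and \eqref{eq:extend} give $q(M)=q(N)+q(N')-1$. Identifying the two vectors labelled $p$ defines a morphism $X^\circ(N)\times X^\circ(N')\to X^\circ(M)$. In any realization of $M$, the space $\mspan A\cap\mspan B$ has dimension 1, and it lies in the span of $S\subseteq A$ exactly when $D(S,B)=\alpha(S)$ is 1. The same holds on the other side. So every fiber is a copy of $\C^*$, given by the choices of a nonzero vector $p$ in this space. Hence $\dim X(M)=\dim X(N)+\dim X(N')-1$. Since $n'(M)=n'(N)+n'(N')-2$, additivity follows from \eqref{eq:defq}.

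Finally, let $M$ be the $\Delta$--$Y$ exchange of $N$. Here $\hat\alpha_i'$ is supported on the single set $B-y_i$, so Lemma \ref{lem:glue} applies. By \eqref{eq:flats}, $\ec(M(K_4))=4$, so $q(M(K_4))=1$ and $q(M)=q(N)$.

To compare dimensions, consider the variety of all configurations $A\sqcup T\sqcup B$ as above, up to linear isomorphism. It maps onto $X^\circ(N)$ with 3-dimensional fibers: $y_1$ is unique up to isomorphism, $y_2$ is chosen in $\mspan(y_1,p_3)$, and then $y_3$ is determined up to scale. It also maps onto $X^\circ(M)$ with 3-dimensional fibers. Indeed, given a realization of $M$, we must take $p_i$ to be a nonzero vector of the 1-dimensional space $\mspan A\cap\mspan(B-y_i)$. Any such choice realizes $N$, because for $S\subseteq A$ the ranks of $S\cup p_i$ and $S\cup T$ are one less than those of $S\cup(B-y_i)$ and $S\cup B$. So $\dim X(M)=\dim X(N)$, and \eqref{eq:defq} finishes the proof.
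\end{proof}

\section{Count Matroids}
\subsection{Hypergraphs and Their Matroids}

A \defof{hypergraph} $G$ consists of a finite vertex set $W$, a nonempty finite edge set $E$, and a subset $W(e)\subseteq W$ for each edge $e$. Repeated edges are allowed. For $S\subseteq E$ write $W(S)=\bigcup_{e\in S}W(e)$.

\begin{defn}
Let $l\ge0$ be an integer with $\#W(e)>l$ for every edge. The \defof{count matroid} $M(G,l)$ is the matroid on $E$ in which $I$ is independent when
\[\#S\le\#W(S)-l\quad\text{for every nonempty }S\subseteq I.\]
We call $G$ \defof{strongly connected} if, for every nonempty $S\subseteq E$ with $W(S)\ne W$, some edge has exactly one vertex outside $W(S)$.
\end{defn}

Count matroids go back to Lorea \cite{lorea} and Whiteley \cite{whiteley}. They have no loops.

\begin{exmp}\label{ex:count}
~\begin{enumerate}
\item A connected graph is strongly connected. Taking $l=1$ gives all loopless graphic matroids, and taking $l=0$ gives bicircular matroids.
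\item More generally, take the facets of a pure simplicial complex in which any two facets are joined by a sequence of facets, each differing from the last in one vertex. This hypergraph is strongly connected: follow such a sequence from a facet in $S$ until it first leaves $W(S)$. Any $l$ up to the dimension of the complex is allowed.
\item The matroids $M(G,0)$ are the loopless transversal matroids. The fundamental transversal matroids come from hypergraphs in which every vertex is itself an edge, and these are strongly connected.
\item Doubling every vertex of a simple graph and taking $l=3$ gives, by Laman's theorem, its generic rigidity matroid in the plane.
\end{enumerate}
\end{exmp}

For a vertex $w$, let $H_w$ be the set of edges that avoid $w$. For $S\subseteq E$, put
\[J(S)=W-W(S)=\{w:S\subseteq H_w\}.\]
Set $d=\#W-l$. Then $\#W(S)-l=d-\#J(S)$, and $\#J(e)<d$ for each edge. The rank $k$ is at most $d$.

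\begin{thm}\label{thm:count}
Let $M=M(G,l)$ be a count matroid.
\begin{enumerate}
\item The scheme $X^\circ(M)$ has a nonempty open subset that is smooth, irreducible and unirational, and whose codimension in $G(k,n)$ is
\[\ec(M)=\sum_{w\in W}c(H_w)-(d-k)(n-k).\]
In particular, $X(M)$ has an irreducible component of codimension $\ec(M)$.
\item If $G$ is strongly connected, this open subset is all of $X^\circ(M)$. So $X^\circ(M)$ is smooth and irreducible, and $M$ has expected codimension.
\end{enumerate}
\end{thm}

Ford's estimate is motivated by placing the vectors one at a time. We will instead begin by placing a hyperplane for each vertex, after which the vectors can be chosen independently of each other.

\begin{cons}\label{cons:Z}
Let $Z$ be the scheme of pairs $(h,v)$, where $h=(h_w)_{w\in W}$ is a family of linear functionals on $\C^d$ and $v=(v_e)_{e\in E}$ is a family of vectors in $\C^d$, subject to this condition: for each edge $e$, the functionals $h_w$ with $w\in J(e)$ are linearly independent and vanish on $v_e$.

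Projecting to $h$ makes $Z$ a vector bundle over a nonempty open subset of an affine space. So $Z$ is smooth, irreducible and rational, and
\[\dim Z=d\,\#W+\sum_e(d-\#J(e))=d\,\#W+dn-\sum_w\#H_w.\]
\end{cons}

The first assertion of the next lemma is a form of the known representation of count matroids by generic linear sections \cite{lovasz,whiteley,st}. We give a direct proof, which also yields the other two.

\begin{lem}\label{lem:generic}
The points of $Z$ at which $v$ realizes $M$ form a dense open set $Z^\circ$. Each $H_w$ is a flat of $M$, and every connected dependent set $S$ has rank $d-\#J(S)$.
\end{lem}
\begin{proof}
If $e\in S$, then $J(S)\subseteq J(e)$. So at every point of $Z$ the vectors indexed by $S$ are killed by $\#J(S)$ independent functionals, and they span at most $d-\#J(S)$ dimensions. Thus dependent sets of $M$ are linearly dependent everywhere on $Z$, and $Z^\circ$ is open.

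Now fix a general point $(h,v)$ of $Z$, so that the matroid of $v$ is constant nearby, and let $C$ be a circuit of that matroid. We claim that
\begin{equation}\label{eq:ann}
\text{the annihilator of }\{v_e:e\in C\}\text{ has basis }\{h_w:w\in J(C)\}.
\end{equation}
Near our point there are nowhere vanishing regular functions $\lambda_e$ such that $\sum_{e\in C}\lambda_ev_e=0$. Let $\varphi$ be in the annihilator at our point. Differentiating the relation and applying $\varphi$, we find that every tangent vector $(\dot h,\dot v)$ to $Z$ satisfies
\begin{equation}\label{eq:diff}
\sum_{e\in C}\lambda_e\varphi(\dot v_e)=0.
\end{equation}
The tangent space is cut out by the equations $h_w(\dot v_e)=-\dot h_w(v_e)$ for $w\in J(e)$, and these can be solved for $\dot v$ whatever $\dot h$ is.

First take $\dot h=0$ and let only one $\dot v_e$ be nonzero, with $e\in C$. Then \eqref{eq:diff} says that $\varphi$ vanishes on the common kernel of the $h_w$ with $w\in J(e)$. So for each $e\in C$ we can write $\varphi=\sum_w\mu_{ew}h_w$, with $\mu_{ew}=0$ unless $w\in J(e)$. Substituting these expressions into \eqref{eq:diff} gives
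\[\sum_w\dot h_w\Bigl(\sum_{e\in C}\mu_{ew}\lambda_ev_e\Bigr)=0.\]
Since $\dot h$ is arbitrary, each inner sum is zero. A circuit supports only one relation up to scale, so $\mu_{ew}$ does not depend on $e\in C$. It therefore vanishes unless $w\in J(C)$, and \eqref{eq:ann} follows.

By \eqref{eq:ann}, $\#C-1=d-\#J(C)$, so $C$ is dependent in $M$. Hence $v$ realizes $M$, and $Z^\circ$ is dense.

If $e\notin H_w$, then $J(e)\cup\{w\}$ indexes at most $d$ general functionals, which are independent. So $h_w(v_e)\ne0$ at a general point, and $H_w$ is a flat.

Finally, let $S$ be connected and dependent, and fix $e\in S$. Then $S$ is the union of the circuits $C\subseteq S$ through $e$, so its annihilator is the intersection of theirs. The bases in \eqref{eq:ann} are all subsets of the independent family indexed by $J(e)$. So the intersection has a basis indexed by $\bigcap_CJ(C)=J(S)$.
\end{proof}

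\begin{proof}[Proof of Theorem \ref{thm:count}]
By Lemmas \ref{lem:support} and \ref{lem:generic}, we have $k-\rk S=\#J(S)-(d-k)$ whenever $a(S)\ne0$. Therefore
\[\ec(M)=\sum_w\sum_{S\subseteq H_w}a(S)-(d-k)\sum_{S\subseteq E}a(S)=\sum_wc(H_w)-(d-k)(n-k).\]

Fix a basis $B$ of $M$, and represent points of $X^\circ(M)$ by matrices that are the identity in the columns $B$. Let $\Gamma\subseteq(\C^d)^E$ be the locally closed subscheme where the vectors indexed by $B$ are independent, the others lie in their span, and the matrix of coefficients lies in $X^\circ(M)$. Its points are the realizations of $M$ in $\C^d$, and it is the product of $X^\circ(M)$ with a nonempty open subset of $\C^{dk}$.

Let $Y$ be the scheme of pairs $(h,v)$ with $v\in\Gamma$ and $h_w(v_e)=0$ for all $e\in H_w$. It is enough to impose these equations for $e$ in a basis $I$ of $H_w$. To see this, extend $I$ to a basis of $M$ and expand $v_e$, for $e\in H_w$, by Cramer's rule. The coefficients outside $I$ are multiples of Pl\"ucker coordinates of nonbases, so they are zero on the scheme $\Gamma$. Thus $Y$ is a vector bundle over $\Gamma$ of rank $\sum_w(d-\rk H_w)$.

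Let $Y^\circ\subseteq Y$ be the open subscheme where the independence conditions of Construction \ref{cons:Z} hold. It is a subscheme of $Z$ with the same points as the reduced open subscheme $Z^\circ$, so $Y^\circ=Z^\circ$. It follows that the projection $Z^\circ\to X^\circ(M)$ is a smooth morphism of relative dimension $dk+\sum_w(d-\rk H_w)$. Its image is therefore open, smooth, irreducible and unirational, and has dimension
\[\dim Z-dk-\sum_w(d-\rk H_w)=d(n-k)-\sum_wc(H_w)=k(n-k)-\ec(M).\]
This proves the first part.

Now suppose $G$ is strongly connected, and take any $v\in\Gamma$. Since $H_w$ is a flat, we can choose $h_w$ to vanish on $v_e$ exactly when $e\in H_w$. Fix an edge $e$. Applying strong connectivity repeatedly, we find edges $x_1,\ldots,x_t$ and an ordering $w_1,\ldots,w_t$ of $J(e)$ such that $w_i$ is the only vertex of $x_i$ outside $W(\{e,x_1,\ldots,x_{i-1}\})$. Then $h_{w_j}(v_{x_i})$ is zero for $j>i$ and nonzero for $j=i$. So $h_{w_1},\ldots,h_{w_t}$ are independent. As $e$ was arbitrary, $(h,v)\in Z^\circ$, and the projection is onto.
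\end{proof}

\subsection{Positroids}

A \defof{positroid} is the matroid of a real $k\times n$ matrix of rank $k$ whose maximal minors are nonnegative. We use one fact about them \cite{oh}, \cite[Proposition 5.5]{arw}: a $k$-element set $B$ is a basis if and only if $\#(B\cap I)\le\rk I$ for every cyclic interval $I$ of $[n]$.

\begin{prop}\label{prop:positroid}
Every loopless positroid $P$ of rank $k$ on $[n]$ is $M(G,n-k)$ for a strongly connected hypergraph $G$ on $n$ vertices.
\end{prop}
\begin{proof}
All ranks and closures in this proof are taken in $P$. Let $W=[n]$. For $w\in W$, let $H_w$ be the longest cyclic interval $\{w+1,\ldots,w+j\}$, with $0\le j<n$, that does not span $w$. Define $G$ by $W(e)=\{w:e\notin H_w\}$, and take $l=n-k$, so that $d=k$.

Let $I$ be a nonempty cyclic interval, and enlarge it to $[n]$ by adding one element at a time at its left end. An element $w$ raises the rank when it is added if and only if $I\subseteq H_w$. So $\#J(I)=k-\rk I$. In particular each edge has $l+1$ vertices, and $M=M(G,l)$ is defined.

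Now let $S$ be any nonempty set. Pick $e\in S$, and list $J(S)$ as $w_1,\ldots,w_t$ in the order in which its elements are met going left from $e$. The interval $H_{w_j}$ contains $S$ and $w_1,\ldots,w_{j-1}$, and it does not span $w_j$. This has two consequences. First, if $t>0$, the edge $w_1$ has exactly one vertex outside $W(S)$, namely the vertex $w_1$. So $G$ is strongly connected. Second, adding $w_1,\ldots,w_t$ to $S$ raises its rank by $t$, so $\rk S\le k-\#J(S)$.

This inequality shows that bases of $P$ are independent in $M$, and hence are bases of $M$ because $d=k$. Conversely, a basis $B$ of $M$ satisfies $\#(B\cap I)\le k-\#J(I)=\rk I$ for every nonempty cyclic interval $I$, so it is a basis of $P$.
\end{proof}

Loops do not affect the defect, by Proposition \ref{prop:ops}, so we recover Ford's theorem.

\begin{exmp}
For the rank-3 positroid on $[8]$ with nonbases $123$, $345$, $567$ and $781$, these four triples are $H_8$, $H_2$, $H_4$ and $H_6$. The other $H_w$ are singletons. So $\sum_wc(H_w)=4$, which is the codimension found in \cite{thesis}.
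\end{exmp}

\subsection{A Numerical Criterion}

One can apply the first part of Theorem \ref{thm:count} without being given a hypergraph. Let $M$ be loopless. For nonempty $S\subseteq E$, define recursively
\[\beta(S)=k-\rk S-\sum_{F\supsetneq S}\beta(F),\]
where $F$ runs over the connected dependent flats. On those flats, $\beta$ is the function that Ford calls $b$ for that collection of sets. The following test is modeled on Mason's criterion for duals of transversal matroids \cite{mason}. The important difference is that nothing is required of the empty set.

\begin{prop}\label{prop:beta}
If $\beta(S)\ge0$ for every nonempty $S$, then $M$ is a count matroid. Hence $M$ is realizable and $X(M)$ has a component of codimension $\ec(M)$. Conversely, every connected count matroid with at least two elements has $\beta\ge0$.
\end{prop}
\begin{proof}
Suppose $\beta\ge0$. Build a hypergraph with $\beta(F)$ vertices having $H_w=F$ for each connected dependent flat $F$, and $k$ further vertices having $H_w=\varnothing$. Take $l=\#W-k$. For nonempty $S$ we have $\#J(S)=\sum_{F\supseteq S}\beta(F)$. So $k-\#J(S)\ge\rk S$, with equality if $S$ is a connected dependent flat. Thus $M(G,l)$ is defined, and independent sets of $M$ are independent in it. If $C$ is a circuit of $M$ with closure $F$, then $k-\#J(C)\le k-\#J(F)=\rk C<\#C$, so $C$ is dependent in $M(G,l)$. The two matroids are therefore equal.

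For the converse, discard any vertices that lie in no edge. Lemma \ref{lem:generic} applied to $E$ then gives $d=k$. For a connected dependent flat $F$, let $\beta'(F)$ be the number of $w$ for which $F$ is a connected component of the flat $H_w$. For nonempty $S$,
\[\sum_{F\supseteq S}\beta'(F)\le\#J(S)\le k-\rk S.\]
By Lemma \ref{lem:generic}, equality holds throughout when $S$ is a connected dependent flat. So $\beta=\beta'$ on these flats, and the inequality gives $\beta(S)\ge0$ for all other $S$.
\end{proof}

\section{Regular Matroids}
\subsection{The Matroid $R_{10}$}

Let $\kappa(M)$ be the number of connected components of $M$ that are not loops. A regular matroid has a unique realization up to linear isomorphism and rescaling of the vectors \cite{bl}. So $X^\circ(M)$ is a single torus orbit, of dimension $n'(M)-\kappa(M)$, and \eqref{eq:defq} becomes
\begin{equation}\label{eq:regdef}
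\df(M)=\kappa(M)-q(M).
\end{equation}
Graphic and cographic matroids have defect zero, by Theorem \ref{thm:count} and Proposition \ref{prop:ops}. The remaining building block of regular matroids does not.

\begin{cex}\label{cex:r10}
The matroid $R_{10}$ is realized by the vectors $e_i+e_j\in\C^5$, indexed by the edges of $K_5$. Its proper connected dependent flats are the fifteen 4-cycles, of rank 3, together with ten copies of $K_{2,3}$ and five copies of $K_4$, of rank 4. Each of these flats of rank 4 has six elements and contains three 4-cycles, so it has $\bar a=2-3=-1$. By \eqref{eq:flats}, $\ec(R_{10})=2\cdot15-15=15$. But $X(R_{10})$ has dimension 9 in $G(5,10)$, so its codimension is 16. Thus $\df(R_{10})=1$.
\end{cex}

\subsection{The Defect of a Regular Matroid}

Every matroid can be assembled from 3-connected matroids, each isomorphic to one of its minors, by direct sums and 2-sums. We call these its \defof{pieces}.

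\begin{thm}\label{thm:regular}
If $M$ is regular, then $\codim X(M)-\ec(M)$ is the number of pieces of $M$ isomorphic to $R_{10}$. In particular, $M$ has expected codimension if and only if it has no minor isomorphic to $R_{10}$.
\end{thm}

We rely on the following results of Seymour \cite[(4.1), (4.3), (7.4), (14.3)]{seymour}. Let $M$ be a 3-connected regular matroid not isomorphic to $R_{10}$.
\begin{enumerate}
\item[(S1)] $M$ has no $R_{10}$ minor.
\item[(S2)] $M$ is graphic, cographic, or a 3-sum of two matroids that are isomorphic to proper minors of $M$ and have 3-connected simplifications.
\end{enumerate}
In the last case $M$ is represented over $\F_2$ by $A\sqcup B$, where $\#A,\#B\ge4$ and the spans of $A$ and $B$ meet in a 2-dimensional space. If $T$ is the set of three nonzero vectors of that space, the summands are $A\sqcup T$ and $T\sqcup B$.

To apply Lemma \ref{lem:glue} to a 3-sum we need the numbers $\ip{\alpha_i'}{\alpha_j'}$ to vanish. The next two lemmas express them through smaller matroids and then evaluate the result. In both, $T=\{p_1,p_2,p_3\}$ is a circuit of a matroid $N$, and
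\[P=N\setminus p_3,\qquad Q=N\setminus\{p_1,p_3\}.\]

\begin{lem}\label{lem:cross}
Suppose $N$ has ground set $T\sqcup B$ and $B$ spans. Let $\alpha_i'$ be the indicator function of the subsets of $B$ that span $p_i$. Then
\[\ip{\alpha_1'}{\alpha_2'}=\bigl(q(P/p_2)-q(Q/p_2)\bigr)-\bigl(q(P)-q(Q)\bigr).\]
\end{lem}
\begin{proof}
For a function $f$ on subsets of $B\cup p_2$, define $f_0(U)=f(U)$ and $f_1(U)=f(U\cup p_2)$ on subsets of $B$. Sorting the terms of $\ip fg$ by which sets contain $p_2$ gives
\[\ip fg=\ip{f_0}{g_0-g_1}+\ip{f_1}{g_1}.\]
Let $f$ indicate the sets that span $p_1$, and let $g=\rk$. Then $f_0=\alpha_1'$ and $g_0-g_1=\alpha_2'-1$. Also $f_1$ indicates the sets that span $p_1$ in $P/p_2$, and $g_1=\tilde r+1$, where $\tilde r$ is the rank function of $Q/p_2$. Since $\ip{f_0}1=\ip{f_1}1=1$, we get
\[\ip fg=\ip{\alpha_1'}{\alpha_2'}+\ip{f_1}{\tilde r}.\]
The element $p_1$ is neither a loop nor a coloop of $P$ or of $P/p_2$. So \eqref{eq:extend} gives $q(P)-q(Q)=1-\ip fg$ and $q(P/p_2)-q(Q/p_2)=1-\ip{f_1}{\tilde r}$. Subtract.
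\end{proof}

\begin{lem}\label{lem:kappa}
Suppose $N$ is regular of rank at least 3 and its simplification is 3-connected. Then $\kappa(P)=\kappa(P/p_2)=1$ and $\kappa(Q)=\kappa(Q/p_2)$.
\end{lem}
\begin{proof}
Simplifying does not change $\kappa$. Deleting or contracting one element of a 3-connected matroid leaves a connected matroid, and $p_3$ is parallel to $p_1$ in $N/p_2$. This gives the first claim. If $p_1$ or $p_3$ is parallel to another element of $N$, then $Q$ differs from $N\setminus p_3$ or $N\setminus p_1$ by a parallel element, and the second claim follows from the first. Otherwise we may simplify $N$, keeping $T$, and assume that $N$ is 3-connected.

Cocircuits of $N$ now have at least three elements. In a binary matroid a circuit and a cocircuit meet in an even number of elements, so $T$ contains no cocircuit. Thus $Q$ spans $N$ and $p_2$ is not a coloop of $Q$. Let $K$ be the component of $Q$ containing $p_2$, and let $K_0$ be the rest of $Q$. Since $Q$ is simple, $K/p_2$ is nonempty and loopless, and we have to show that it is connected.

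Suppose instead that $K/p_2=K_1\oplus K_2$ with both parts nonempty. We will find a Fano minor. Represent $N$ over $\F_2$, and put $V_0=\mspan K_0$ and $V_i=\mspan(K_i\cup p_2)$ for $i=1,2$. Then $V_1\cap V_2=\mspan(p_2)$, and the whole space is $V_0\oplus(V_1+V_2)$. Each $K_i\cup p_2$ is connected, since a component avoiding $p_2$ would be a component of $K$. It is also simple, so $\#K_i\ge2$.

Write $p_1=y_0+y_1+y_2$ with $y_i\in V_i$, and recall that $p_3=p_1+p_2$. If $y_1\in\mspan(p_2)$, then every element outside $K_1$ lies in $V_0+V_2$, so $K_1$ is one side of a 2-separation of $N$. Hence $y_1\notin\mspan(p_2)$, and likewise $y_2\notin\mspan(p_2)$.

Fix $i\in\{1,2\}$ and put $L=K_i\cup p_2$. By extending $p_2$ to a basis of $L$, we can find a hyperplane $H$ of the matroid $L$ that contains $p_2$ and does not span $y_i$. Let $C$ be the component of $H$ containing $p_2$, and pick $x\in L-H$. For every $x'\in L-H$, the vector $x+x'$ lies in $\mspan H$. If all these vectors lay in $\mspan(H-C)$, then $C$ would be a proper direct summand of $L$. So some $z=x+x'$ lies outside $\mspan(H-C)$.

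Adjoin $z$ to $H$ as a new element. Its fundamental circuit with respect to a basis of $H$ meets $C$. So $z$ and $p_2$ lie in one component of $H\cup z$, and hence in one cocircuit. The complement $F_i\subseteq H$ of this cocircuit spans a hyperplane of $\mspan H$ that contains neither $z$ nor $p_2$. So $V_i/\mspan F_i$ has dimension 2, its three nonzero vectors are the images of $p_2$, $x$ and $x'$, and $y_i$ has the same image as $x$ or $x'$.

Now contract $K_0\cup F_1\cup F_2$ in $N$. The quotient space is $\F_2^3$, and the images of $V_1$ and $V_2$ are distinct 2-dimensional subspaces through $p_2$. Their five nonzero vectors are all images of elements of $N$. The images of $p_1$ and $p_3$ lie in neither subspace, so they are the other two nonzero vectors. So $N$ has a Fano minor, which contradicts regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
A 3-connected minor of a direct sum or 2-sum is isomorphic to a minor of one of the summands. So by (S1), a regular matroid has an $R_{10}$ minor exactly when one of its pieces is $R_{10}$. By Proposition \ref{prop:ops} and Counterexample \ref{cex:r10}, it remains to show that a 3-connected regular matroid $M\not\cong R_{10}$ has defect zero.

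We use induction on the number of elements. By (S1), the inductive hypothesis and Proposition \ref{prop:ops}, every proper minor of $M$ has defect zero. By \eqref{eq:regdef}, every proper minor satisfies $q=\kappa$.

We have already dealt with graphic and cographic matroids. So by (S2) we may assume that $M$ is the 3-sum of $A\sqcup T$ and $N=T\sqcup B$. Since $B$ consists of at least four distinct nonzero binary vectors, $N$ has rank at least 3. The four matroids in Lemma \ref{lem:cross} are isomorphic to proper minors of $M$, so we may replace $q$ by $\kappa$ there, and Lemma \ref{lem:kappa} gives $\ip{\alpha_1'}{\alpha_2'}=0$. By symmetry $\ip{\alpha_i'}{\alpha_j'}=0$ for all $i\ne j$. Over $\F_2$, every subspace of $\mspan T$ is spanned by a subset of $T$. So Lemma \ref{lem:glue} applies, and
\[q(M)=q(A\sqcup T)+q(T\sqcup B)-1=1+1-1=\kappa(M).\qedhere\]
\end{proof}

Combining the two theorems with Proposition \ref{prop:ops} gives a single class that contains the positroids.

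\begin{cor}
Start with count matroids of strongly connected hypergraphs and regular matroids with no $R_{10}$ minor. Every matroid obtained from these by duality, direct sums, 2-sums and $\Delta$--$Y$ exchanges has expected codimension.\qed
\end{cor}

\section{Complications with Other Matroids}\label{sec:cex}
\subsection{Failure Without Strong Connectivity}

One might hope that every count matroid has expected codimension. In fact the second part of Theorem \ref{thm:count} fails as soon as ``exactly one vertex'' is relaxed to ``one or two vertices'' in the definition of strong connectivity.

\begin{cex}
Take eight vertices, six of them labelled $w_{ij}$ by the 2-element subsets of $[4]$. Take four classes $E_1,\ldots,E_4$ of five edges each, where an edge of $E_i$ contains every vertex except the three $w_{ij}$ with $j\ne i$. This hypergraph satisfies the relaxed condition. The transversal matroid $M=M(G,0)$ has rank 8. Its independent sets are those with at most eight elements in all and at most seven in each $E_i\cup E_j$. By Theorem \ref{thm:count}, $\ec(M)=6\cdot3=18$.

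Now choose a 3-dimensional space $\Lambda$ of functionals on $\C^8$, four general 2-dimensional subspaces $\Lambda_i\subset\Lambda$, and five general vectors in each annihilator $\Lambda_i^\perp$. A sum of one, two or three of the spaces $\Lambda_i^\perp$ has dimension 6, 7 or 8 respectively. Rado's theorem says that general vectors chosen from a list of subspaces are independent exactly when every $s$ members of the list span at least $s$ dimensions. So our vectors realize $M$.

The vectors determine each $\Lambda_i\cap\Lambda_j$, as the annihilator of $E_i\cup E_j$, and hence they determine each $\Lambda_i$. So this family of $8\times20$ matrices has dimension $15+4\cdot2+20\cdot6=143$, and $\codim X(M)\le160-143=17$. Thus $X(M)$ has a component larger than the one given by Theorem \ref{thm:count}.
\end{cex}

\subsection{Failure for Contractions}

Positroids and transversal matroids are both \defof{gammoids}, that is, contractions of transversal matroids. But even the first part of Theorem \ref{thm:count} does not extend to gammoids.

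\begin{cex}
On the vertices $0,1,2,3,4$, take two copies of each edge $\{0,i\}$ and one edge containing all five vertices. This hypergraph is strongly connected. Contracting the large edge in $M(G,0)$ gives the tipless free spike of rank 4. It consists of two general points on each of four general concurrent lines in $\mathbb P^3$. Its proper connected dependent flats are the six planes through two of the lines, so its expected codimension is 6.

In any realization the four lines meet in pairs and no three are coplanar, so they are concurrent. The realizations therefore form an irreducible family of $4\times8$ matrices of dimension $3+4\cdot2+8\cdot2=27$. So the matroid variety is irreducible of codimension 5.
\end{cex}

\subsection{Negative Expected Codimension in Rank 4}

The result of Liwski and Mohammadi quoted in the introduction gives the inequality $\codim X(M)\le\ec(M)$ for all simple realizable matroids of rank 3. Counterexample \ref{cex:r10} shows that it fails in rank 5. In fact it already fails, by an arbitrarily large amount, in rank 4.

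\begin{cex}
Let $M$ be the Dowling geometry formed by the vectors $e_i$ and $e_i-\zeta e_j$ in $\C^4$, where $i<j$ and $\zeta^m=1$. Its connected dependent flats of rank 2 are the six coordinate lines, with $\bar a=m$, and $4m^2$ three-point lines, with $\bar a=1$. Those of rank 3 are the four coordinate planes, with $\bar a=3m-3m-m^2=-m^2$, and $m^3$ copies of $M(K_4)$, with $\bar a=-1$. By \eqref{eq:flats},
\[\ec(M)=2(6m+4m^2)-4m^2-m^3=m(m+2)(6-m),\]
which is negative for $m\ge7$.
\end{cex}

\end{document}
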